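\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varepsilon}
\newcommand{\wsup}{w_{\mathrm{sup}}}
\newcommand{\wlin}{w_{\mathrm{lin}}}

\title{An exact inequality for the maximum of an asymmetric random walk, with applications to the two-moment problem for queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the all-time maximum of a random walk whose step $X$ has negative mean and finite variance. Let $\g:=\E X_+/\E X_->0$, and let $x$ be the positive root of the equation $1-e^{-x}=\g x$. It is shown that
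\[
\E W\le\frac{\E X_+^2}{2|\E X|}+\frac{\E X_-^2}{x\,\E X_-},
\]
and that this bound is exact in terms of the ratios of the four one-sided moments.

A consequence is an explicit bound on the mean waiting time in the GI/GI/1 queue, given two moments of the interarrival and service times. It improves on Daley's bound of 1977. For all values of the parameters, it exceeds the best possible bound by at most half the mean service time. The best coefficients in bounds of Kingman's type are thereby identified.

The long-standing conjecture that the best possible bound is given by two-point laws, with an interarrival atom at zero, is disproved. It fails on an open dense set of parameters.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60E15, 60G50, 60K25; secondary 90B22.

\noindent\emph{Keywords:} random walks, upper bounds, generalized moments, two-point distributions, extremal queues, Kingman's bound.

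\tableofcontents

\section{Introduction}\label{intro}

Let $U,U_1,U_2,\dots$ and $V,V_1,V_2,\dots$ be two independent sequences of i.i.d.\ nonnegative random variables (r.v.'s), the interarrival and service times of a single-server queue. With a suitable unit of time, suppose that
\begin{equation}\label{eq:moments}
\E U=1,\quad \E V=\rho\in(0,1),\quad \Var U=\si_U^2\in(0,\infty),\quad \Var V=\si_V^2<\infty .
\end{equation}
The mean stationary waiting time is
\[
w(U,V):=\E\sup_{k\ge0}\sum_{i=1}^k(V_i-U_i).
\]
The two-moment problem asks for the supremum $\wsup$ of $w(U,V)$ over all laws satisfying \eqref{eq:moments}.

Kingman (1962) \cite{kingman} proved that
\begin{equation}\label{eq:kingman}
w(U,V)\le\frac{\si_U^2+\si_V^2}{2(1-\rho)}.
\end{equation}
Daley (1977) \cite{daley} improved this to
\begin{equation}\label{eq:daley}
w(U,V)\le\frac{\rho(2-\rho)\,\si_U^2+\si_V^2}{2(1-\rho)},
\end{equation}
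which is the best explicit general bound known to us.

Put $b:=\E U^2=1+\si_U^2$, and let $U_*$ be the two-point r.v.\ with
\[
\P(U_*=b)=1/b=1-\P(U_*=0).
\]
For exponential service times, $U_*$ is the worst interarrival time; see Whitt (1984) \cite{whitt}. It has long been conjectured that $\wsup$ is obtained by taking $U=U_*$ together with two-point service times whose upper value tends to infinity. See the survey by Daley, Kreinin and Trengove (1992) \cite{dkt}, and Chen and Whitt (2020, 2021) \cite{cw1,cw2}. After evaluating the limit (Lemma~\ref{lem:rare} below), the conjecture reads
\begin{equation}\label{eq:conj}
\wsup\overset{?}{=}w_*:=w(U_*,\rho)+\frac{\si_V^2}{2(1-\rho)},
\end{equation}
where $w(U_*,\rho)$ refers to constant service times.

Stronger statements, with one of the two laws held fixed and arbitrary, are known to fail; see Wolff and Wang (2003) \cite{ww} and the discussion in \cite{cw2}. Conjecture \eqref{eq:conj} itself has extensive numerical support and, as far as we know, has remained open. The analogous problem with the mean absolute deviation and the range in place of the variance was solved in \cite{mad}.

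For $\g\in(0,1)$, define
\begin{equation}\label{eq:alpha}
\al(\g):=1/x,\quad\text{where $x>0$ solves}\quad 1-e^{-x}=\g x .
\end{equation}
Chen and Whitt \cite{cw1} put forward, in a different notation, the expression
\begin{equation}\label{eq:lin}
\wlin:=\al(\rho)\,\si_U^2+\frac{\si_V^2}{2(1-\rho)}
\end{equation}
as an explicit majorant of $w_*$. Its use as a bound for all queues rests on \eqref{eq:conj}.

Two-point laws are known to be extremal for generalized moments of high enough order. Write $x_+:=\max(x,0)$, $x_-:=(-x)_+$ and $x_\pm^2:=(x_\pm)^2$. If $U_{*1},U_{*2},\dots$ are independent copies of $U_*$, then, by a result of Bentkus (2004) \cite{bentkus},
\begin{equation}\label{eq:bentkus}
\E(t-U_1-\dots-U_k)_+^2\le\E(t-U_{*1}-\dots-U_{*k})_+^2
\end{equation}
for all real $t$. Pinelis (2007) \cite{pinelis} developed such comparisons into a method for asymmetric summands. One compares truncated powers with those of two-point laws, and calibrates the comparison exactly by an index of asymmetry. A shape property of a tail function, log-concavity in his case, then leads to the quantity of interest. Inequality \eqref{eq:bentkus} does not apply directly to queues. Indeed, $w(U,\rho)$ is a series of truncated \emph{first} powers, and for these the comparison is false.

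Here we adapt the scheme of \cite{pinelis} to this problem. Kingman's identity expresses the mean waiting time through a single truncated \emph{square}. The index of asymmetry is the ratio of the means of the positive and negative parts of a step. The shape property is the supermultiplicativity of the tail of the maximum. This gives an exact inequality for random walks, and determines $\wsup$ to within $\rho/2$. The failure of two-point domination for first powers then yields counterexamples to \eqref{eq:conj}.

\section{Statements of the main results and discussion}\label{results}

Let $X,X_1,X_2,\dots$ be i.i.d.\ r.v.'s with $\E X^2<\infty$, $\P(X>0)>0$ and $\mu:=-\E X>0$. Put
\[
S_k:=X_1+\dots+X_k,\qquad W:=\sup_{k\ge0}S_k,\qquad \g:=\frac{\E X_+}{\E X_-}\in(0,1),
\]
with $S_0:=0$. The function $\al$ in \eqref{eq:alpha} is continuous and increasing. One has $\al(\g)\sim\g$ as $\g\downarrow0$, and
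\[
\al(\g)=\frac1{2(1-\g)}-\frac13+O(1-\g)\quad\text{as }\g\uparrow1 .
\]

\begin{theorem}\label{th:walk}
One has
\begin{equation}\label{eq:walk}
\E W\le\frac{\E X_+^2}{2\mu}+\al(\g)\,\frac{\E X_-^2}{\E X_-}.
\end{equation}
This bound is exact in the following sense. Take any positive $p_1,p_2,m_1,m_2$ with $p_1<m_1$, and consider all laws for which $(\E X_+,\E X_+^2,\E X_-,\E X_-^2)$ is proportional to $(p_1,p_2,m_1,m_2)$. The right-hand side of \eqref{eq:walk} is the same for all these laws, and it equals the supremum of $\E W$ over them.
\end{theorem}

All proofs are collected in Section~\ref{proofs}.

Only the ratios of the moments matter here, since inserting zero steps does not change $W$. Kingman's bound $\E W\le\E X^2/(2\mu)$ corresponds to replacing $\al(\g)$ in \eqref{eq:walk} by $1/(2(1-\g))$. Thus, the upward steps must be charged at Kingman's rate, while the downward ones cost strictly less.

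For the queue, $X=V-U$ and $\mu=1-\rho$. Introduce the index of asymmetry of the two-point step $\rho-U_*$:
\[
\g_*:=\frac{\rho\,\si_U^2}{b-\rho}\in(0,1).
\]

\begin{theorem}\label{th:queue}
Under conditions \eqref{eq:moments},
\begin{equation}\label{eq:queue}
w(U,V)\le\overline w:=(b-\rho)\,\al(\g_*)+\frac{\rho^2\si_U^2/b+\si_V^2}{2(1-\rho)}.
\end{equation}
Moreover, $\overline w$ is strictly less than Daley's bound in \eqref{eq:daley}.
\end{theorem}

The next theorem shows how little room is left for improvement.

\begin{theorem}\label{th:close}
For all values of the parameters in \eqref{eq:moments},
\[
\max\Big(w_*,\ \wlin-\frac\rho2\Big)\le\wsup\le\overline w\le\min(w_*,\wlin)+\frac\rho2 .
\]
In particular, $0\le\overline w-\wsup\le\frac12\E V$ and $|\wsup-\wlin|\le\frac12\E V$.
\end{theorem}

In contrast, the errors of \eqref{eq:kingman} and \eqref{eq:daley} grow linearly in $\si_U^2$ for each fixed $\rho$. In heavy traffic, the slope of either error is close to $\frac13$.

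So conjecture \eqref{eq:conj} is correct up to half a mean service time. As an identity, however, it is false.

\begin{theorem}\label{th:false}
One has $\wsup>w_*$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] The ratio $(1+\si_U^2)/\rho$ is rational and $\si_V>0$. The strict inequality then persists in a neighborhood of $(\rho,\si_U,\si_V)$. Hence \eqref{eq:conj} fails on an open dense subset of $(0,1)\times(0,\infty)^2$.
\item[\rm(ii)] $\frac12<\rho<1$, $\si_U^2=2\rho-1$ and $\si_V\ge0$. In this case $w(U,V)>w_*$ for some $U$ and $V$ satisfying \eqref{eq:moments} and taking at most two values each.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:example}
The two parts refute the two halves of the conjecture separately: in (i) only the service law is changed, and in (ii) only the interarrival law. For instance, let $\rho=\frac34$ and $\si_U^2=\frac12$, so that $w(U_*,\rho)=0.75$. Let $U$ be the two-point r.v.\ with the same mean and variance and with lower value $0.03$. Then \eqref{eq:g} below gives $w(U,\rho)>0.758$.
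\end{remark}

\begin{remark}
Two questions are left open. We do not obtain a formula for $\wsup$ itself; the proof of Theorem~\ref{th:false} suggests that it depends on the arithmetic nature of $b/\rho$. Also, the inequality $\wsup\le\wlin$ expected in \cite{cw1} is proved here only with the additional term $\rho/2$.
\end{remark}

\section{Applications}\label{appls}

\subsection{Bounds that are linear in the variances}

Theorem~\ref{th:close} gives the best coefficients in bounds of the form \eqref{eq:kingman} and \eqref{eq:daley}, when a term free of the variances is allowed.

\begin{corollary}\label{cor:lin}
Fix $\rho\in(0,1)$. For all $U$ and $V$ as in \eqref{eq:moments},
\[
w(U,V)\le\al(\rho)\,\si_U^2+\frac{\si_V^2}{2(1-\rho)}+\frac\rho2 .
\]
Neither of the coefficients of $\si_U^2$ and $\si_V^2$ can be decreased, even if the other coefficient and the term $\rho/2$ are replaced by arbitrary functions of $\rho$.
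\end{corollary}

Indeed, it suffices to fix one variance and let the other tend to infinity in the inequality $\wsup\ge\wlin-\rho/2$.

The following consequence involves no transcendental equation. It is derived at the end of the proof of Theorem~\ref{th:queue}.

\begin{corollary}\label{cor:simple}
Under conditions \eqref{eq:moments},
\[
w(U,V)\le\frac{\si_U^2+\si_V^2}{2(1-\rho)}-\frac{\si_U^2}3+\frac{1-\rho}6 .
\]
\end{corollary}

By Corollary~\ref{cor:lin} and the expansion of $\al$ near $1$, the constant $\frac13$ here cannot be increased.

\subsection{A numerical comparison}

Let $\si_U^2=4$. The table omits the term $\si_V^2/(2(1-\rho))$, which is common to all the rows. The last row is the lower bound $\rho/(e^{\eta\rho}-1)$ on $w(U_*,\rho)$ from Lemma~\ref{lem:two}. So $\wsup$ lies between the last two rows.
\begin{center}
\begin{tabular}{l||r|r|r|r}
$\rho$ & 0.3 & 0.5 & 0.7 & 0.9\\ \hline
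Kingman, \eqref{eq:kingman} & 2.86 & 4.00 & 6.67 & 20.00\\
Daley, \eqref{eq:daley} & 1.46 & 3.00 & 6.07 & 19.80\\
Theorem~\ref{th:queue} & 1.28 & 2.54 & 5.28 & 18.65\\
lower bound & 1.24 & 2.47 & 5.17 & 18.51
\end{tabular}
\end{center}

\section{Proofs}\label{proofs}

\subsection{Statements of the lemmas and proofs of the theorems}\label{proofs1}

We first state the lemmas and deduce the theorems from them. The lemmas are proved in Subsection~\ref{proofs2}. The main one is Lemma~\ref{lem:key}.

We use two standard facts about random walks (see \cite[Chapters VIII and X]{asmussen}): if $\E X<0$ and $\E X^2<\infty$, then $\E W<\infty$, and Spitzer's formula holds:
\begin{equation}\label{eq:spitzer}
\E W=\sum_{k\ge1}\frac1k\,\E(S_k)_+ .
\end{equation}

The next lemma is also known. Part (a) is due to Kingman \cite{kingman}. Part (b) says that $W$ is ``new worse than used''; cf.\ Brown \cite{brown}.

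\begin{lemma}\label{lem:classic}
{\rm(a)} Let $I:=(X_--W)_+$, where $X$ is independent of $W$. Then
\begin{equation}\label{eq:identity}
\E I=\mu\quad\text{and}\quad 2\mu\E W=\E X^2-\E I^2 .
\end{equation}
{\rm(b)} The function $G(t):=\P(W>t)$ satisfies
\begin{equation}\label{eq:nwu}
0<G(t)<1\quad\text{and}\quad G(s+t)\ge G(s)G(t)\quad\text{for all }s,t\ge0 .
\end{equation}
\end{lemma}

\begin{lemma}[Daley \cite{daley}]\label{lem:daley}
If $\E T^2<\infty$, then $\E(T-v)_+^2/(\E(T-v)_+)^2$ is nondecreasing in $v$ on the set where $\P(T>v)>0$.
\end{lemma}

Let $\xi$ be a standard exponential r.v. Define a function $\Theta$ on $(0,1)$ parametrically:
\begin{equation}\label{eq:Theta}
r=\E(1-\xi/x)_+,\qquad\Theta(r)=\E(1-\xi/x)_+^2,\qquad x\in(0,\infty).
\end{equation}
Direct integration gives $r=1-(1-e^{-x})/x$ and $\Theta(r)=1-2r/x$. Thus,
\begin{equation}\label{eq:Theta-alpha}
1-\Theta(r)=2r\,\al(1-r).
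\end{equation}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is increasing and convex, and $\Theta(r)/r^2$ is nonincreasing in $r$. Also, $\Theta(r)>r^2$ and $\Theta(r)\ge\frac23r$.
\end{lemma}

Comparisons of laws satisfying \eqref{eq:nwu} with the exponential law of the same mean are classical in reliability theory \cite{bp}. They are too weak for our purpose, because rare long services can make $\E W$ arbitrarily large. We need a comparison on a finite interval.

\begin{lemma}\label{lem:key}
Let $W\ge0$ be any r.v.\ whose tail function satisfies \eqref{eq:nwu}. For $y>0$, put $r(y):=\E(y-W)_+/y$. Then
\[
\E(y-W)_+^2\ge y^2\,\Theta(r(y)).
\]
\end{lemma}

The next lemma is the two-point comparison. Both of its inequalities become equalities for $(U,V)=(U_*,\rho)$. For constant $V$, the first is equivalent to the case $k=1$, $t=\rho$ of \eqref{eq:bentkus}. The second underlies \eqref{eq:daley}.

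\begin{lemma}\label{lem:compare}
Under conditions \eqref{eq:moments},
\[
\E(U-V)_+^2\ge\frac{(b-\rho)^2}b\quad\text{and}\quad
\E(U-V)_+^2\ge b\,\big(\E(U-V)_+\big)^2 .
\]
\end{lemma}

The remaining lemmas are needed for the lower bounds.

\begin{lemma}\label{lem:two}
Suppose that $X$ takes values in $\{a,0,-y\}$, where $a,y>0$. Let $\eta$ be the positive root of $\E e^{\eta X}=1$. Then
\[
\E W\ge\frac a{e^{\eta a}-1}\ge\frac1\eta-\frac a2
\quad\text{and}\quad
\frac1\eta\ge\frac{\E X_+^2}{2\mu}+y\,\al(\g).
\]
\end{lemma}

\begin{lemma}\label{lem:root}
If $\eta$ is the positive root of $\E e^{\eta(\rho-U_*)}=1$, then
\[
\frac\rho{e^{\eta\rho}-1}\le\al(\rho)\,\si_U^2\le\frac1\eta .
\]
\end{lemma}

For constant $V'$, the following lemma is known; see \cite{dkt,cw1}.

\begin{lemma}\label{lem:rare}
Let $V'\ge0$ satisfy $\E V'=\rho$ and $\Var V'\le\si_V^2$. For all large $L$ there are r.v.'s $V^L\ge0$ with mean $\rho$ and variance $\si_V^2$ such that
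\[
\lim_{L\to\infty}w(U,V^L)=w(U,V')+\frac{\si_V^2-\Var V'}{2(1-\rho)}.
\]
If $V'$ is constant and $\si_V>0$, then $V^L$ can be taken to have two values, at distance $L$ from each other.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:walk}]
Put $Y:=X_-$ and $M_j:=\E Y^j$. Let $\E^*$ denote expectation under the size-biased law of $Y$, so that $\E^*f(Y)=\E Yf(Y)/M_1$. With $r(y)$ as in Lemma~\ref{lem:key}, the first identity in \eqref{eq:identity} gives
\[
\E^*r(Y)=\mu/M_1=1-\g .
\]
The function $r(y)=\int_0^1\P(W\le uy)\,du$ is nondecreasing, and hence so is $\Theta(r(y))$. Apply in turn Lemma~\ref{lem:key}, Chebyshev's association inequality and Jensen's inequality:
\begin{equation}\label{eq:I2}
\E I^2\ge M_1\E^*\big[Y\Theta(r(Y))\big]
\ge M_1\,\E^*Y\;\E^*\Theta(r(Y))
\ge M_2\,\Theta(\mu/M_1).
\end{equation}
By \eqref{eq:identity} and \eqref{eq:Theta-alpha}, it follows that
\[
2\mu\E W\le\E X_+^2+2M_2\,\frac\mu{M_1}\,\al(\g),
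\]
which is \eqref{eq:walk}.

To prove the exactness, put $y:=m_2/m_1$ and take $0<\vp<p_2/p_1<L$. Let $X$ take the values $-y$, $\vp$, $L$ with probabilities $\kappa m_1/y$, $\kappa u$, $\kappa v$, where
\[
u:=\frac{Lp_1-p_2}{\vp(L-\vp)},\qquad v:=\frac{p_2-\vp p_1}{L(L-\vp)},
\]
and $\kappa$ is the normalizing constant. The four one-sided moments of $X$ are then $\kappa(p_1,p_2,m_1,m_2)$.

Replace every step equal to $L$ by $0$, and mark the resulting quantities with a prime. Then $W'\le W$ and $X'_-=X_-$, so that $I'\ge I$. Also $\mu'\ge\mu$. By \eqref{eq:identity},
\[
2\mu\E W\ge\E X^2-\E(X')^2+2\mu'\E W'\ge\kappa L^2v+2\mu\E W'.
\]
Here $\mu=\kappa(m_1-p_1)$ and $L^2v\ge p_2-\vp p_1$. So, by Lemma~\ref{lem:two},
\[
\E W\ge\frac{p_2-\vp p_1}{2(m_1-p_1)}+y\,\al\Big(\frac{\vp u}{m_1}\Big)-\frac\vp2 .
\]
Let $L\to\infty$, so that $\vp u\to p_1$, and then let $\vp\downarrow0$.
\end{proof}

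\begin{proof}[Proof of Theorem~\ref{th:queue}]
Put $y:=b-\rho$ and $r_*:=\mu b/y=1-\g_*$. We claim that, for $X=V-U$,
\begin{equation}\label{eq:I2queue}
\E I^2\ge\frac{y^2}b\,\Theta(r_*).
\end{equation}
If $\P(X>0)=0$, then $W=0$ and $I=(U-V)_+$, and \eqref{eq:I2queue} follows from Lemma~\ref{lem:compare}, because $\Theta\le1$. Otherwise \eqref{eq:I2} applies, with $M_j=\E(U-V)_+^j$. Put $r:=\mu/M_1$.

If $r\ge r_*$, use the first inequality of Lemma~\ref{lem:compare} and the monotonicity of $\Theta$:
\[
M_2\Theta(r)\ge\frac{y^2}b\,\Theta(r_*).
\]
If $r<r_*$, use the second inequality and the monotonicity of $\Theta(r)/r^2$:
\[
M_2\Theta(r)\ge b\mu^2\,\frac{\Theta(r)}{r^2}\ge b\mu^2\,\frac{\Theta(r_*)}{r_*^2}=\frac{y^2}b\,\Theta(r_*).
\]
This proves \eqref{eq:I2queue}. Next,
\[
\E X^2=\si_U^2+\si_V^2+\mu^2=\si_V^2+\rho^2\si_U^2/b+y^2/b .
\]
So \eqref{eq:identity}, \eqref{eq:I2queue} and \eqref{eq:Theta-alpha} yield \eqref{eq:queue}.

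Daley's bound is obtained by replacing $\E I^2$ in \eqref{eq:identity} with $b\mu^2=y^2r_*^2/b$. Since $\Theta(r_*)>r_*^2$, the bound $\overline w$ is strictly smaller.

Finally, $\Theta(r_*)\ge\frac23r_*$ gives $\E I^2\ge\frac23\mu y=\frac23\mu(\si_U^2+\mu)$. Substituting this into \eqref{eq:identity} proves Corollary~\ref{cor:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:close}]
Lemma~\ref{lem:rare} with $U=U_*$ and $V'=\rho$ gives $w_*\le\wsup$. Theorem~\ref{th:queue} gives $\wsup\le\overline w$.

Put $c:=\si_V^2/(2\mu)$ and $\ell:=\rho/(e^{\eta\rho}-1)$, with $\eta$ as in Lemma~\ref{lem:root}. Apply Lemma~\ref{lem:two} to $X=\rho-U_*$. Here $a=\rho$, $y=b-\rho$, $\g=\g_*$ and $\E X_+^2=\rho^2\si_U^2/b$. Together with Lemma~\ref{lem:root}, this gives
\[
\ell+c\le\min(w_*,\wlin)\quad\text{and}\quad
\max(\overline w,\wlin)\le\frac1\eta+c\le\ell+c+\frac\rho2 .
\]
The remaining inequalities follow.
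\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:false}]
(i) Take integers $1\le j<k$ and a number $\vp$ with $0<\vp<\min(\rho,\si_V)$. Let $(S_n)$ be the walk with step $\rho-U_*$. The event $\{S_k=k\rho-jb\}$ has probability
\[
\pi:=\binom kj\,b^{-j}(1-1/b)^{k-j}>0 .
\]
Let $V'$ take the values $\rho\pm\vp$ with probability $\frac12$ each. The walk with step $V'-U_*$ is $S_n+\vp T_n$, where $(T_n)$ is an independent simple symmetric walk. For real $s$, the difference
\[
\E(s+\vp T_n)_+-s_+=\tfrac12\big(\E|s+\vp T_n|-|s|\big)
\]
is nonnegative. It is also at least $\frac12(\vp-|s|)$, because $\E|s+\vp T_n|\ge\vp\E|T_n|\ge\vp$. Hence, by \eqref{eq:spitzer},
\[
w(U_*,V')\ge w(U_*,\rho)+\frac\pi{2k}\big(\vp-|k\rho-jb|\big).
\]
Lemma~\ref{lem:rare} now yields
\[
\wsup-w_*\ge\frac\pi{2k}\big(\vp-|k\rho-jb|\big)-\frac{\vp^2}{2(1-\rho)}.
\]
If $b/\rho=k/j$, the right-hand side is positive for small $\vp$. With $j$, $k$ and such an $\vp$ fixed, it remains positive for all nearby parameters.

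(ii) Write $\si^2:=\si_U^2=2\rho-1$, so that $b=2\rho$. For small $\vp\ge0$, put $u:=1-\vp$. Let $U^\vp$ take the value $\vp$ with probability $q:=\si^2/(\si^2+u^2)<\frac12$, and the value $1+\si^2/u$ otherwise. Then $U^\vp$ has mean $1$ and variance $\si^2$, and $U^0$ has the law of $U_*$. The step $\rho-U^\vp$ equals $\rho-\vp$ or $-\rho-\si^2\vp/u$.

Consider the $\pm1$ walk formed by the signs of the steps. Let $N$ be its maximum, and let $\tau$ be the first time this maximum is attained. Then $N$ is geometric with mean $q/(1-2q)$. Conditioned on reaching a given positive level, and stopped there, the walk has the probabilities $q$ and $1-q$ interchanged. Therefore $\E\tau=\E N/(1-2q)$. Up to time $\tau$ there are $(\tau+N)/2$ upward steps and $(\tau-N)/2$ downward steps. Since $W\ge S_\tau$,
\begin{equation}\label{eq:g}
w(U^\vp,\rho)\ge\E S_\tau
=\frac{\si^2}{u^2-\si^2}\Big(\rho-\vp\,\frac{u^2+\si^4/u}{u^2-\si^2}\Big)=:g(\vp),
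\end{equation}
with equality for $\vp=0$. As $2\rho=1+\si^2$,
\[
g'(0)=\frac{\si^2}{(1-\si^2)^2}\,(2\rho-1-\si^4)=\frac{\si^4}{1-\si^2}>0 .
\]
So $w(U^\vp,\rho)>w(U_*,\rho)$ for small $\vp>0$. It remains to apply Lemma~\ref{lem:rare} with $U=U^\vp$ and $V'=\rho$.
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:classic}]
(a) The r.v.\ $(W+X)_+$ has the law of $W$, and $(W+X)_-=I$. Taking expectations gives $\E I=\mu$. For $L>0$, let $\psi(t):=t^2-(t-L)_+^2$. Then $\psi(W+X)=\psi((W+X)_+)+I^2$, and all three terms are integrable. Hence
\[
\E I^2=\E[\psi(W+X)-\psi(W)]=-2\mu\E\min(W,L)+\E R_L,
\]
where $R_L:=\psi(W+X)-\psi(W)-\psi'(W)X$. One has $0\le R_L\le X^2$, and $R_L\to X^2$ as $L\to\infty$. This gives the second identity. Part (a) does not use the condition $\P(X>0)>0$.

(b) The strong Markov property at the first passage above $s$ gives $G(s+t)\ge G(s)G(t)$. Since $\P(X>0)>0$, one has $G>0$. If $G(0)$ were equal to $1$, the walk would be positive infinitely often, contrary to the law of large numbers.
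\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:daley}]
Let $g_j(v):=\E(T-v)_+^j$. The ratio $g_2/g_1^2$ is locally absolutely continuous. Its derivative is $2\big(g_2(v)\P(T>v)-g_1(v)^2\big)/g_1(v)^3$ almost everywhere (a.e.), and this is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
By \eqref{eq:Theta},
\[
r=\int_0^1(1-e^{-xu})\,du,\qquad\Theta(r)=2\int_0^1(1-u)(1-e^{-xu})\,du .
\]
So $r$ increases from $0$ to $1$ with $x$, and
\[
\Theta'(r)=2\,\frac{\int_0^1(1-u)\,ue^{-xu}\,du}{\int_0^1ue^{-xu}\,du}.
\]
The last ratio is the mean of $1-u$ under the density proportional to $ue^{-xu}$ on $[0,1]$. It increases with $x$, from the value $\frac13$ at $x=0$. Since $\Theta(0+)=0$, the function $\Theta$ is increasing and convex, and $\Theta(r)\ge\frac23r$.

Lemma~\ref{lem:daley} with $T=-\xi$ and $v=-x$ shows that $\Theta(r)/r^2$ is nonincreasing. Finally, $\Theta(r)-r^2=\Var(1-\xi/x)_+>0$.
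\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $\theta>0$, put
\[
A(t):=\int_0^tG(u)\,du,\qquad A_\theta(t):=\int_0^te^{-\theta u}\,du .
\]

\emph{Step 1.} Fix $t>0$ and define $\theta>0$ by $e^{-\theta t}=G(t)$. We show that
\begin{equation}\label{eq:step1}
A(t)\le A_\theta(t).
\end{equation}
The function $\Lambda:=-\ln G$ is nondecreasing and subadditive. Let $H(s):=\int_0^s\Lambda(u)\,du$. Integrating the inequality $\Lambda(s)\le\Lambda(u)+\Lambda(s-u)$ over $u\in[0,s]$ gives $s\Lambda(s)\le2H(s)$. Therefore $H(s)/s^2$ is nonincreasing, and for $0\le s\le t$
\[
H(s)\ge\frac{s^2}{t^2}\,H(t)\ge\frac{s^2\Lambda(t)}{2t}=\frac{\theta s^2}2 .
\]
In other words, $\int_0^s(\Lambda(u)-\theta u)\,du\ge0$ for all $s\in[0,t]$. By the convexity of the exponential function, $e^{-\theta u}-G(u)\ge G(u)(\Lambda(u)-\theta u)$. Hence, by Fubini's theorem,
\[
A_\theta(t)-A(t)\ge\int_0^tG(u)(\Lambda(u)-\theta u)\,du
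=\E\int_0^{\min(W,t)}(\Lambda(u)-\theta u)\,du\ge0 .
\]

\emph{Step 2.} Fix $y>0$. Since $0<A(y)<y$, there is some $\lambda>0$ with $A_\lambda(y)=A(y)$. Put $D:=A-A_\lambda$.

Suppose that $D(t)>0$ at some point $t$. By \eqref{eq:step1}, the corresponding $\theta$ is less than $\lambda$, so that $G(t)>e^{-\lambda t}$. Thus the absolutely continuous function $D$ has a positive derivative a.e.\ on the set $\{D>0\}$. Consequently, once $D$ is positive, it stays positive. As $D(y)=0$, it follows that $D\le0$ on $[0,y]$.

\emph{Step 3.} One has $\E(t-W)_+=t-A(t)$ and $\E(t-\xi/\lambda)_+=t-A_\lambda(t)$. So $r(y)=\E(1-\xi/(\lambda y))_+$, and
\[
\E(y-W)_+^2=2\int_0^y(t-A(t))\,dt\ge2\int_0^y(t-A_\lambda(t))\,dt=\E(y-\xi/\lambda)_+^2 .
\]
By \eqref{eq:Theta} with $x=\lambda y$, the last expression equals $y^2\Theta(r(y))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Since $U\ge0$,
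\[
b-\rho=\E U(U-V)\le\E U(U-V)_+\le\sqrt{b\,\E(U-V)_+^2},
\]
which gives the first inequality. For $T=U$, the ratio in Lemma~\ref{lem:daley} equals $b$ at $v=0$. So $\E(U-v)_+^2\ge b\,(\E(U-v)_+)^2$ for all $v\ge0$. Integrate this with respect to the law of $V$ and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\tau:=\inf\{k:S_k>0\}$. Under the exponential change of measure with parameter $\eta$, the walk has positive drift. Hence $\E[e^{\eta S_\tau};\tau<\infty]=1$. Also, $\E W=\E[S_\tau;\tau<\infty]+\P(\tau<\infty)\E W$. Therefore
\[
\E W=\frac{\E[S_\tau;\tau<\infty]}{\E[e^{\eta S_\tau}-1;\tau<\infty]}\ge\frac a{e^{\eta a}-1},
\]
because $0<S_\tau\le a$ and $s/(e^{\eta s}-1)$ is decreasing in $s$. The next inequality is the elementary bound $1/(e^t-1)\ge1/t-1/2$ for $t>0$.

Put $x:=1/\al(\g)$. The equation for $\eta$ can be written as
\[
\frac{1-e^{-\eta y}}{\eta y}=\g\,\frac{e^{\eta a}-1}{\eta a}.
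\]
Its right-hand side is at least $\g$, so $\eta y\le x$. The function
\[
\varphi(t):=\frac{e^t-1-t}{t^2}=\int_0^1(1-u)e^{tu}\,du
\]
is increasing, with $\varphi(0)=\frac12$ and $\varphi(-x)=(1-\g)\al(\g)$. Using $\E e^{\eta X}=1$ once more, we get
\[
\frac\mu\eta=\E X^2\varphi(\eta X)\ge\frac12\E X_+^2+y\,(1-\g)\al(\g)\E X_- .
\]
It remains to note that $(1-\g)\E X_-=\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Write $\si^2:=\si_U^2$, $y:=b-\rho=\si^2+\mu$, $x:=1/\al(\rho)$ and $t:=\rho x=1-e^{-x}$. Let $\phi(s):=\E e^{s(\rho-U_*)}$, so that
\[
b\,(\phi(s)-1)=\si^2(e^{s\rho}-1)-(1-e^{-sy}).
\]
By convexity, for $s>0$ one has $\phi(s)\le1$ if $s\le\eta$ and only then, and $\phi(s)\ge1$ if $s\ge\eta$ and only then.

First, $\rho=\int_0^1e^{-xu}\,du\le(1+e^{-x})/2$, that is, $t\le2\mu$. Hence
\[
\ln\Big(1+\frac t{\si^2}\Big)\ge\frac t{\si^2+t/2}\ge\frac ty .
\]
This says that $\phi(x/y)\le1$, so that $\eta y\ge x$. Therefore
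\[
\frac\rho{e^{\eta\rho}-1}=\frac{\rho\si^2}{1-e^{-\eta y}}\le\frac{\rho\si^2}{1-e^{-x}}=\al(\rho)\si^2 .
\]

Second, let $Q$ be $\si^2$ times a Poisson r.v.\ with mean $1/\si^2$. Then $\E Q=1$ and $\E Q^2=b$. For $s>0$, the function $u\mapsto(1-e^{-su})/u$ is convex. Jensen's inequality under the size-biased law of $Q$ gives
\[
1-\E e^{-sQ}\ge(1-e^{-sb})/b=1-\E e^{-sU_*}.
\]
For $s=x/\si^2$ one has $\E e^{-sQ}=e^{-t/\si^2}=e^{-s\rho}$. Hence $\phi(s)\ge1$, and so $\eta\le x/\si^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
We may assume that $\Var V'<\si_V^2$. Let $B$ be an independent Bernoulli r.v.\ with mean $p$, and put
\[
V^L:=(1-\delta)V'+LB,\qquad\delta:=Lp/\rho .
\]
Then $\E V^L=\rho$ and $\Var V^L=(1-\delta)^2\Var V'+L^2p(1-p)$. For large $L$, by continuity, some $p\in(0,2\si_V^2/L^2)$ makes this variance equal to $\si_V^2$. With this choice, $\delta\to0$ as $L\to\infty$, and so $V^L\ge0$ for large $L$.

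Let $I_L$, $J_L$ and $I'$ be the r.v.\ $I$ of Lemma~\ref{lem:classic} for the service times $V^L$, $(1-\delta)V'$ and $V'$, respectively. Construct all three from the same copies of $U$ and $V'$. Then $0\le I_L\le J_L\le U$. As $\delta\downarrow0$, the maximum of the walk with step $(1-\delta)V'-U$ increases to that of the walk with step $V'-U$. Hence $J_L\to I'$ almost surely.

Since $\E I_L=\mu=\E I'$, it follows that $\E|J_L-I_L|=\E J_L-\mu\to0$. Thus $I_L\to I'$ in probability, and $\E I_L^2\to\E(I')^2$ by dominated convergence. The lemma now follows from \eqref{eq:identity}.
\end{proof}

\end{document}
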